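\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Norm-Aware Product Formulas of Arbitrary Order in the Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Hamiltonians $H_0+\alpha\sum_kH_k$ with a dominant part $H_0$, existing norm-aware product formulas make the leading error quadratic in $\alpha$. Here, for every $p$, deterministic formulas with error $\Oh((\alpha t)^{p+1})$ are constructed from the exponentials of the individual terms alone. Their coefficients are fitted to the transition frequencies of $H_0$, and neither the error bound nor the number of exponentials grows with $\|H_0\|$. For the two-dimensional XY model, this gives a circuit depth that is independent of the field and almost linear in $\alpha T$, where $T$ is the total time. When nothing is known about $H_0$, a randomized formula built from THRIFT gates reaches the error $\Oh((\alpha t)^4)$ at constant expected overhead, improving on the best known power $\alpha^3$. The fourth power is proved to be optimal, which settles a question of Kim and García-Pintos. The resulting cost $(\alpha T)^{4/3}\epsilon^{-1/3}$ for precision $\epsilon$ is optimal as well.
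\end{abstract}

\maketitle

\section{Introduction}

The simulation of quantum dynamics was among the first tasks envisaged for quantum computers~\cite{Feynman,Lloyd}, and it underlies many of their proposed uses in chemistry and materials science. Given a time-independent Hamiltonian $H$, a circuit $\tilde U(t)$ is sought that reproduces
\begin{equation}
U(t)=e^{-iHt}
\end{equation}
within a tolerance $\epsilon$. Quantum signal processing~\cite{LowChuang} and the truncated Dyson series in the interaction picture~\cite{LowWiebe} do so with very good asymptotic cost, but need ancilla registers and controlled operations. Product formulas need neither, since they only multiply exponentials of the summands of $H$~\cite{Suzuki,Childs}.

In many applications one summand is much larger than the others:
\begin{equation}\label{eq:H}
H=H_0+\alpha V,\qquad V=\sum_{k=1}^LH_k,\qquad \mu\equiv\alpha\sum_{k=1}^L\|H_k\| .
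\end{equation}
All operators are Hermitian matrices, $\alpha>0$, and $\mu$ is called the strength of the perturbation. The evolution under $H_0$ is assumed to be available for any time at fixed cost. Two gate sets have been studied, both with arbitrary real $a$:
\begin{align}
\text{separate gates:}&\quad e^{-iaH_0},\quad e^{-ia\alpha H_k};\label{eq:separate}\\
\text{joint gates:}&\quad e^{-iaH_0},\quad e^{-ia(H_0+\alpha H_k)}.\label{eq:joint}
\end{align}

With joint gates, the THRIFT formulas of Bosse \textit{et al.}~\cite{THRIFT} have an error proportional to $\alpha^2$. Joint gates can be hard to compile, and Piñeiro Moreno, Krause and Bande~\cite{PKB} therefore proposed formulas of separate gates, with leading errors $\alpha^2t^2$ and $\alpha^2t^3$. Related schemes are known from near-integrable mechanics~\cite{McLachlan,Laskar} and as corrected product formulas~\cite{CPF}. In all of these separate-gate schemes, a term linear in $\alpha$ survives at a higher power of $t$. Kim and García-Pintos~\cite{KGP} removed it by randomization. They also reached $\alpha^3$ with random joint gates, and left the optimality of that result open.

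Higher powers of $\alpha$ have been obtained from the Magnus and Fer expansions~\cite{THRIFT,Sharma}, by exponentiating operators that are not terms of $H$. Product formulas with polylogarithmic dependence on $1/\epsilon$ have also been found recently~\cite{POLY}, but their cost is governed by the norm of all terms, including $H_0$.

Three results are proved in this work. Theorem~\ref{thm:FF} shows that separate gates reach \emph{every} power of $\alpha$, deterministically and uniformly in $\|H_0\|$, once the coefficients may depend on the transition frequencies. These are known for both families of systems treated in Ref.~\cite{PKB}. Theorem~\ref{thm:SR} reaches $\alpha^4$ with random joint gates and no information on $H_0$. Theorem~\ref{thm:lower} gives matching lower bounds for formulas that lack such information.

Following Ref.~\cite{PKB}, formulas are denoted $U^{[\mathrm{Order}]}_{\mathrm{Name}}$. The \emph{length} of a formula is the number of its gates that involve some $H_k$ with $k\ge1$. After merging neighbors, the number of $H_0$ gates exceeds the length by at most one. The \emph{channel error} of a random formula is half the diamond distance between its averaged channel and the exact one. For a deterministic formula it is at most $\|U-\tilde U\|$.

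Section~\ref{sec:methods} contains the constructions and the lower bounds. Section~\ref{sec:results} applies them to the XY model and to molecules, and Sec.~\ref{sec:conclusions} concludes. The longer proofs are collected in the appendices.

\section{Methods}\label{sec:methods}

\subsection{From fixed to frequency-dependent Coefficients}

The best known scalings are recalled first. They serve for comparison and are not used in the proofs.

\begin{theorem*}[Kim and García-Pintos~\cite{KGP}]
Let $t\ne0$, and let the coefficients be independent of $\alpha$ and of the operators. Then every finite deterministic formula has channel error $\Omega(\alpha)$ on some Hamiltonian if it uses separate gates, and $\Omega(\alpha^2)$ if it uses joint gates and $L\ge2$. For each $\ell\ge1$, random formulas attain $\Oh(\alpha^2t^{2\ell+1})$ and $\Oh(\alpha^3t^{2\ell+1})$, respectively.
\end{theorem*}

The origin of the first barrier is seen in the interaction picture. Let
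\begin{equation}
H_k(s)=e^{iH_0s}H_ke^{-iH_0s},\qquad A(s)=-i\alpha\sum_{k=1}^LH_k(s),\qquad W(b,a)=e^{iH_0b}\,U(b-a)\,e^{-iH_0a}.
\end{equation}
Then $W(b,a)=\mathcal T\exp\int_a^bA(s)\,ds$ and $\|A(s)\|\le\mu$. To first order in $\alpha$, a formula of separate gates is a quadrature rule for $\int A$. The second-order formula of Ref.~\cite{PKB} is based on
\begin{equation}\label{eq:lambda}
e^{-i\lambda H_0t}\,e^{-i\alpha Vt/2}\,e^{-i(1-2\lambda)H_0t}\,e^{-i\alpha Vt/2}\,e^{-i\lambda H_0t}
\end{equation}
with $\lambda=\tfrac12-\tfrac{\sqrt3}{6}$. This is the two-point Gauss rule, which leaves an error of order $\alpha t^5$.

No finite rule integrates every function, but $A(s)$ is of a special form. Let $P_E$ be the spectral projectors of $H_0$. The Hamiltonian is said to have \emph{frequencies in} a set $\F=-\F$ if
\begin{equation}
P_EH_kP_{E'}=0\qquad\text{whenever }E-E'\notin\F,\quad k=1,\dots,L .
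\end{equation}
In that case $A(s)$ is a combination of the functions $e^{i\omega s}$, $\omega\in\F$. If $\F=\{0,\pm\omega\}$, the rule in Eq.~\eqref{eq:lambda} integrates all three functions exactly for
\begin{equation}\label{eq:fitted}
\lambda(t)=\frac12-\frac1{\omega t}\arccos\frac{\sin(\omega t/2)}{\omega t/2}.
\end{equation}
The remainders after first order are at most $(\mu t)^2/2$ for both $U(t)$ and Eq.~\eqref{eq:lambda}. The error is therefore at most $(\mu t)^2$, for all $t$ and $\omega$, at no additional cost. The Gauss value is the limit of Eq.~\eqref{eq:fitted} as $t\to0$.

Fitting coefficients to known frequencies goes back to Gautschi~\cite{Gautschi}, and frequency-resolved expansions of splitting methods were developed by Murua and Sanz-Serna~\cite{Murua}. The next section carries the fitting to all orders in $\alpha$, with constants that do not deteriorate for large or nearly resonant frequencies.

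\subsection{Deterministic Product Formulas of Arbitrary Order}

Below, $C_p$ and the constants in $\Oh_p$ depend on $p$ only.

\begin{lemma}[Quadrature for time-ordered exponentials]\label{lem:quad}
Let $\phi_1,\dots,\phi_M$ be linearly independent continuous real functions on $[0,1]$, and let $p\ge1$. There are $J\le2^{p+2}M^p$ nodes $s_j\in[0,1]$ and real weights $b_j$, with $\sum_j|b_j|^{p+1}\le C_p$, such that
\begin{equation}
\Bigl\|\mathcal Te^{\int_0^1B(s)\,ds}-\prod_{j=1}^Je^{b_jB(s_j)}\Bigr\|\le C_p\,\beta^{p+1}
\end{equation}
for every anti-Hermitian $B(s)=\sum_\nu\phi_\nu(s)B_\nu$ with $\|B(s)\|\le\beta$ on $[0,1]$.
\end{lemma}

\noindent\textbf{Proof.} See Appendix~\ref{app:quad}.

\begin{theorem}[Frequency-Fitted (FF) Decomposition]\label{thm:FF}
Let $p\ge1$ and $t>0$, and let $\F=-\F$ have $M$ elements. There is a product $U^{[p]}_{\rm FF}(t)$ of separate gates, of length $\Oh_p(LM^p)$ and with coefficients depending only on $p,L,\F,t$, such that
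\begin{equation}\label{eq:FF}
\bigl\|U(t)-U^{[p]}_{\rm FF}(t)\bigr\|\le C_p\,(\mu t)^{p+1}
\end{equation}
for every Hamiltonian~\eqref{eq:H} with frequencies in $\F$ and every $\alpha$.
\end{theorem}

\noindent\textbf{Proof.} The evolution is first reduced to exponentials of $V$, which are then split.

\noindent\textit{Step 1: Quadrature.}
The function $B(s)=tA(ts)$ has norm at most $\mu t$. It is a combination of $M$ independent real functions: $\cos\omega ts$ and $\sin\omega ts$ for the positive $\omega\in\F$, and the constant if $0\in\F$. By Lemma~\ref{lem:quad},
\begin{equation}\label{eq:FFform}
e^{-iH_0t}\prod_{j=1}^J\Bigl(e^{iH_0ts_j}\,e^{-i\alpha b_jtV}\,e^{-iH_0ts_j}\Bigr)
\end{equation}
differs from $U(t)=e^{-iH_0t}W(t,0)$ by $\Oh_p((\mu t)^{p+1})$.

\noindent\textit{Step 2: Splitting of $V$.}
Each $e^{-i\alpha b_jtV}$ is replaced by one step of the Suzuki formula of order $2\lceil p/2\rceil$ for $V=\sum_kH_k$. This step has length $\Oh_p(L)$ and error $\Oh_p((|b_j|\mu t)^{p+1})$. The error bound is standard for $|b_j|\mu t\le1$~\cite{Suzuki,Childs} and follows from unitarity otherwise.

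\noindent\textit{Step 3: Summation.}
Since $\sum_j|b_j|^{p+1}\le C_p$, the errors of Step~2 add up to $\Oh_p((\mu t)^{p+1})$. The length is $\Oh_p(LJ)$. \hfill$\square$

\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}[label=(\roman*)]
\item \textbf{Uniformity.} Equation~\eqref{eq:FF} bounds the whole error, so no lower power of $\alpha$ remains at any order in $t$. It assumes neither a small $\|H_0\|t$ nor gaps between the frequencies, and its constant does not depend on $M$ or $L$.
\item \textbf{Required information.} The coefficients are determined by scalar iterated integrals of sines and cosines. No eigenvector of $H_0$ and no matrix element of $H_k$ enters. It is enough to know the frequencies to within $1/t$, at a polylogarithmic cost in length (Appendix~\ref{app:approx}).
\end{enumerate}

For extended systems, the power of $\mu$ can be replaced by commutators.

\begin{proposition}\label{prop:comm}
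Let $\Gamma$ be the supremum of $\|[H_{k_p}(s_p),\dots[H_{k_1}(s_1),H_{k_0}(s_0)]\dots]\|$ over all times and all indices in $\{1,\dots,L\}$. Then $\|U(t)-U^{[p]}_{\rm FF}(t)\|\le C\,\Gamma\,(\alpha t)^{p+1}$, where $C$ depends only on $p,L,M$.
\end{proposition}

\noindent\textbf{Proof.}
The argument of Ref.~\cite{Childs} is applied in the variable $\alpha$. Put $W=W(t,0)$ and $\tilde W=e^{iH_0t}U^{[p]}_{\rm FF}(t)$. Differentiating $\tilde WW^\dagger$ gives
\[
\|\tilde W-W\|\le\int_0^\alpha\bigl\|\tilde W^\dagger\partial_{\alpha'}\tilde W-W^\dagger\partial_{\alpha'}W\bigr\|\,d\alpha' .
\]
Both $W$ and $\tilde W$ are final values of solutions of an equation $g'(\tau)=\alpha x(\tau)g(\tau)$, $g(0)=1$, on an interval of length at most $Ct$. Here $x(\tau)$ is of the form $-i\sum_kH_k(s)$ or $\pm iH_k(s)$. At the final time, $g^\dagger\partial_\alpha g=\int g(\tau)^\dagger x(\tau)g(\tau)\,d\tau$. The identity
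\[
g(\tau)^\dagger Bg(\tau)=B+\alpha\int_0^\tau g(\tau')^\dagger[B,x(\tau')]\,g(\tau')\,d\tau',
\]
used $p$ times, writes this as a polynomial in $\alpha$ of degree below $p$ plus a remainder of norm at most $C\Gamma\alpha^pt^{p+1}$. By Theorem~\ref{thm:FF}, the Taylor series of $W$ and $\tilde W$ agree through $\alpha^p$. The two polynomials therefore coincide, and integrating the remainders proves the claim. \hfill$\square$

\subsection{Randomized Product Formulas}

Now $H_0$ is arbitrary and unknown, and joint gates are used. The THRIFT step~\cite{THRIFT} reads, in the interaction picture,
\begin{equation}
S(b,a)=\prod_{k=1}^LW_k(b,a),\qquad W_k(b,a)=e^{iH_0b}\,e^{-i(H_0+\alpha H_k)(b-a)}\,e^{-iH_0a}.
\end{equation}
The operators $S(b,a)$ and $W(b,a)$ have the same first-order term, and each has a remainder of at most $\mu^2(b-a)^2/2$. Hence
\begin{equation}\label{eq:thrift}
\|S(b,a)-W(b,a)\|\le\mu^2(b-a)^2 .
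\end{equation}
For an interval $I=[a,b]$ with midpoint $c$ and an integer $m$, define
\begin{equation}\label{eq:R}
R_I(m)=\Bigl(\prod_{k=1}^LW_k(b,c)^m\,W_k(c,a)^m\Bigr)^{-1}\prod_{k=1}^LW_k(b,c)^m\prod_{k=1}^LW_k(c,a)^m .
\end{equation}
This product has length $4L|m|$. For $m=1$ it is the exact change caused by halving a step:
\begin{equation}\label{eq:halve}
S(b,c)\,S(c,a)=S(b,a)\,R_I(1).
\end{equation}

\begin{lemma}[Amplification with a biased sign]\label{lem:sign}
Let $m\ge1$, and let $\sigma=\pm1$ with probabilities $\frac12(1\pm1/m)$. Then $\|R_I(\pm m)-1\|\le8(m\mu|I|)^2$ and
\begin{equation}\label{eq:sign}
\Bigl\|\frac1{m^2}\,\E\bigl[R_I(\sigma m)-1\bigr]-\bigl(R_I(1)-1\bigr)\Bigr\|\le22\,m^2(\mu|I|)^4 .
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
The unitaries $W_k(b,c)$ and $W_k(c,a)$ lie within $\alpha\|H_k\||I|/2$ of the identity. They thus have anti-Hermitian logarithms of norm at most $\alpha\|H_k\||I|$. These logarithms extend Eq.~\eqref{eq:R} to a function $R_I(z)$ of real $z$, whose $q$th derivative is bounded by $(4\mu|I|)^q$. Each logarithm occurs once with either sign, so $R_I'(0)=0$. This gives the first bound, as well as
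\[
\|R_I(z)-1-z^2R_2-z^3R_3\|\le(4\mu|I|z)^4/24,
\]
where $R_2$ and $R_3$ are the Taylor coefficients. The bias is chosen so that $\E(\sigma m)^2=\E(\sigma m)^3=m^2$. Both coefficients therefore cancel in Eq.~\eqref{eq:sign}, and at most $\frac{32}{3}(m^2+1)(\mu|I|)^4$ remains. \hfill$\square$

\medskip
The dyadic intervals of level $j\ge0$ are the $2^j$ equal parts of $[0,t]$. Set
\begin{equation}
m_j=2^j(j+1)(j+2).
\end{equation}
At most one dyadic interval is drawn, and each interval of level $j$ has probability $m_j^{-2}$. These probabilities sum to less than $1/2$. If $I=[a,b]$ of level $j$ is drawn, $\sigma$ is drawn as in Lemma~\ref{lem:sign} with $m=m_j$, and
\begin{equation}\label{eq:SR}
U^{[3]}_{\rm SR}(t)=e^{-iH_0t}\,S(t,0)\;g_I^{-1}\,R_I(\sigma m_j)\,g_I,\qquad g_I=S(a,0).
\end{equation}
Otherwise $U^{[3]}_{\rm SR}(t)=e^{-iH_0t}S(t,0)$. Negative $t$ is treated in the same way, with oriented intervals.

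\begin{theorem}[Sign-Randomized (SR) Decomposition]\label{thm:SR}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $U^{[3]}_{\rm SR}(t)$ has expected length at most $6L$. Its channel error is at most $C(\mu t)^4$ for every Hamiltonian~\eqref{eq:H} and every $t$, with an absolute constant $C$.
\item For every $\ell\ge2$ there is a random formula $U^{[2\ell]}_{\rm SR}(t)$ of joint gates, with expected length $\Oh_\ell(L)$ and coefficients independent of the Hamiltonian, whose channel error is $\Oh(\alpha^4t^{2\ell+1})$ for $\alpha,t\in(0,1]$. Here the constant depends on $\ell$, $L$ and the norms of $H_0,\dots,H_L$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} Steps 1--3 prove (a), and Step 4 proves (b).

\noindent\textit{Step 1: Expansion of the exact evolution.}
Starting from $S(t,0)$, the steps are halved one at a time, level after level. By Eq.~\eqref{eq:thrift}, the products so obtained converge to $W(t,0)$. Let $S'$ be the product just before $I=[a,b]$ is halved, and let $g$ be its part covering $[0,a]$. By Eq.~\eqref{eq:halve}, the halving adds $S'g^{-1}(R_I(1)-1)g$.

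Equation~\eqref{eq:thrift} also shows that $\|S'-S(t,0)\|$ and $\|g-g_I\|$ are at most $2(\mu t)^2$. Replacing $S'$ by $S(t,0)$ and $g$ by $g_I$ thus changes the added term by at most $6(\mu t)^2\cdot8(\mu|I|)^2$. Since $\sum_I|I|^2=2t^2$,
\begin{equation}\label{eq:telescope}
\Bigl\|W(t,0)-S(t,0)\Bigl[1+\sum_Ig_I^{-1}\bigl(R_I(1)-1\bigr)g_I\Bigr]\Bigr\|\le96(\mu t)^4 .
\end{equation}

\noindent\textit{Step 2: Mean and second moment.}
Let $\delta=U^{[3]}_{\rm SR}(t)-U(t)$. The mean of $e^{iH_0t}U^{[3]}_{\rm SR}(t)$ is the expression subtracted in Eq.~\eqref{eq:telescope}, with $R_I(1)-1$ replaced by $m_j^{-2}\E[R_I(\sigma m_j)-1]$. Moreover,
\[
\sum_Im_j^2|I|^4=t^4\sum_{j\ge0}2^{-j}(j+1)^2(j+2)^2=\Oh(t^4).
\]
The two bounds of Lemma~\ref{lem:sign}, together with Eqs.~\eqref{eq:thrift} and~\eqref{eq:telescope}, now yield
\begin{equation}\label{eq:moments}
\|\E\delta\|=\Oh((\mu t)^4),\qquad \E\|\delta\|^2=\Oh((\mu t)^4).
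\end{equation}

\noindent\textit{Step 3: Channel error and length.}
For any state $\rho$, possibly entangled with a reference, the two outputs differ by
\[
(\E\delta)\rho U^\dagger+U\rho(\E\delta)^\dagger+\E[\delta\rho\delta^\dagger].
\]
The sum is traceless and the last term is positive, so that term has trace norm at most $2\|\E\delta\|$. The channel error is thus at most $2\|\E\delta\|$, which is the mixing lemma~\cite{Chen}. The expected length is at most
\[
L+\sum_{j\ge0}\frac{2^j}{m_j^2}\,(4Lm_j+2L)\le L+4L\sum_{j\ge0}\frac1{(j+1)(j+2)}+L=6L .
\]

\noindent\textit{Step 4: Higher order in $t$.}
Fix one draw, that is, a level, a position and a sign, and let $\Phi(t)$ be the resulting formula. It is smooth and equals $1-iHt+\Oh(t^2)$. As in Ref.~\cite{KGP}, Suzuki's recursion~\cite{Suzuki} is applied to the symmetric formula $\Phi(t/2)\Phi(-t/2)^{-1}$, with the same draw in all factors. This defines $U^{[2\ell]}_{\rm SR}(t)$, which equals $U(t)+\Oh(t^{2\ell+1})$ for each draw.

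Put $f(\alpha,t)=\E\,U^{[2\ell]}_{\rm SR}(t)-U(t)$, and let $\delta_i$ be the deviations of the $\Oh_\ell(1)$ factors from the corresponding exact evolutions. Telescoping twice and using Eq.~\eqref{eq:moments} gives
\begin{equation}\label{eq:f}
\|f\|\le\sum_i\|\E\delta_i\|+\sum_{i<i'}\E\,\|\delta_i\|\|\delta_{i'}\|=\Oh_\ell((\mu t)^4).
\end{equation}

At level $j$, each power in Eq.~\eqref{eq:R} is $W_k(2^{-j-1}t,0)^{\pm m_j}$ conjugated by $e^{iH_0ut}$ for some $u\in[0,1]$. On bounded sets of $(\alpha,t)$, every derivative of $W_k(2^{-j-1}t,0)$ of positive order is $\Oh(2^{-j})$. The derivatives of $\Phi$ of order $q$ are therefore $\Oh((2^{-j}m_j)^q)=\Oh((j+2)^{2q})$, while level $j$ has probability below $2^{-j}$. Hence $f$ is smooth and may be differentiated under the expectation.

It follows that $\partial_t^qf(\alpha,0)=0$ for $q\le2\ell$. By Eq.~\eqref{eq:f}, $\partial_\alpha^qf(0,t)=0$ for $q\le3$. Taylor's formula in both variables gives $f=\Oh(\alpha^4t^{2\ell+1})$, and Step~3 converts this into the channel error. \hfill$\square$

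\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}[label=(\roman*)]
\item \textbf{Relation to earlier constructions.} Dyadic sampling and quadratic amplification are taken from Ref.~\cite{KGP}, where they cancel the order $\alpha^2$. The cubic order is cancelled here by three further ingredients: the exact defect~\eqref{eq:halve}, the conjugation by $g_I$, and the biased sign. Sampling one term of a telescoping series is a device of Rhee and Glynn~\cite{Rhee}. Random corrections that double the order in $t$ appear in Refs.~\cite{Cho,Mineh}.
\item \textbf{Comparison.} Part (b) has the same gates, the same order in $t$ and the same $\Oh(L)$ expected length as randomized THRIFT~\cite{KGP}, and gains a factor of $\alpha$.
\end{enumerate}

\subsection{Long Evolution Times and Lower Bounds}

A total time $T$ is divided into $r$ steps, with independent draws in the random case. The local errors add at most linearly. By Theorems~\ref{thm:FF} and~\ref{thm:SR}(a), precision $\epsilon$ is reached with the (expected) lengths
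\begin{equation}\label{eq:cost}
N_{\rm FF}=\Oh_p\Bigl(LM^p\Bigl[1+\frac{(\mu T)^{1+1/p}}{\epsilon^{1/p}}\Bigr]\Bigr),\qquad
N_{\rm SR}=\Oh\Bigl(L\Bigl[1+\frac{(\mu T)^{4/3}}{\epsilon^{1/3}}\Bigr]\Bigr).
\end{equation}
Neither expression contains $\|H_0\|$. The next theorem shows that the first scaling is impossible without spectral information, and that the second is then the best possible. The formulas it covers need not consist of repeated steps.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $L\ge2$ and $T>0$. There is an absolute constant $c>0$ such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item Let $1\le N\le c\Delta T$. Consider a formula for $U(T)$ of length at most $N$, or of expected length at most $N$ if it is random. Its coefficients may depend on $T,\alpha,\mu,\Delta$, but not otherwise on the Hamiltonian. Then, for some Hamiltonian~\eqref{eq:H} of strength at most $\mu$ with frequencies in $[-\Delta,\Delta]$, the channel error is at least $c\min\{1,\mathcal E\}$, where $\mathcal E$ is given by
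\[
\begin{array}{l|cc}
 &\text{deterministic}&\text{random}\\ \hline
\text{separate gates}&\mu T&(\mu T)^2/N\\
\text{joint gates}&(\mu T)^2/N&(\mu T)^4/N^3
\end{array}
\]
\item Consider an almost surely finite random formula of joint gates, whose distribution is independent of $\alpha$ and of the operators. Then there are fixed matrices $H_0,\dots,H_L$ for which its channel error is $\Omega(\alpha^4)$ as $\alpha\to0$.
\end{enumerate}
The statements on joint gates remain true if all gates $e^{-i(aH_0+\alpha bH_k)}$ with real $a,b$ are admitted.
\end{theorem}

\noindent\textbf{Proof.} See Appendix~\ref{app:lower}.

\medskip
Theorems~\ref{thm:SR} and~\ref{thm:lower}(b) answer the question of Ref.~\cite{KGP}: the power $\alpha^3$ is not optimal, and $\alpha^4$ is. Part (a) gives the lower bounds in Table~\ref{tab:cost}.

\begin{table}[h]
\caption{Optimal length when only a bound $\Delta$ on the frequencies is known, for fixed $L\ge2$, $\mu T\ge1$, $\Delta T\ge\max\{\mu T,1/c\}$ and $\epsilon<c$. The term $\Delta T$ is attained up to a factor $\Oh_q((\mu T/\epsilon)^{1/q})$ for every $q$. The other terms are attained up to constants.}
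\label{tab:cost}
\begin{ruledtabular}
\begin{tabular}{lcc}
Gates & Deterministic & Random\\ \hline
Separate & $\Delta T$ & $\min\{\Delta T,\ (\mu T)^2/\epsilon\}$\\
Joint & $\min\{\Delta T,\ (\mu T)^2/\epsilon\}$ & $\min\{\Delta T,\ (\mu T)^{4/3}/\epsilon^{1/3}\}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The upper bounds $(\mu T)^2/\epsilon$ are those of continuous qDRIFT in the interaction picture~\cite{Berry} and of THRIFT, Eq.~\eqref{eq:thrift}. The exponent $4/3$ is attained by Eq.~\eqref{eq:cost}. For the term $\Delta T$, note that a product $B$ of $j$ perturbation terms has frequencies in $[-j\Delta,j\Delta]$, so that $\|[H_0,B]\|\le j\Delta\|B\|$ by Bernstein's inequality. Nested commutators of $q+1$ generators are then $\Oh_q(\mu\Delta^q)$ for both gate sets. By the commutator bound of Ref.~\cite{Childs}, a Suzuki formula of even order $q$ needs $\Oh_q(\Delta T(\mu T/\epsilon)^{1/q})$ steps.

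\section{Results and Discussion}\label{sec:results}

Theorem~\ref{thm:FF} is now applied to the two families of systems of Ref.~\cite{PKB}. All statements are analytical, and no numerical experiments were carried out.

\subsection{Two-dimensional spin-$\frac12$ XY model}

On a square lattice of $n$ spins in a field $h\neq0$, let
\begin{equation}
H_0=h\sum_iZ_i,\qquad H_1=J_x\sum_{\langle i,j\rangle}X_iX_j,\qquad H_2=J_y\sum_{\langle i,j\rangle}Y_iY_j,\qquad |J_x|,|J_y|\le1 .
\end{equation}
Each bond term flips two spins, so $\F=\{0,\pm4h\}$. Thus $M=3$ and $L=2$ for every lattice size, and Eq.~\eqref{eq:fitted} applies with $\omega=4|h|$. The exponential of $H_0$ is one layer of single-qubit rotations. Those of $H_1$ and $H_2$ are four layers of two-qubit rotations each.

Conjugation by $e^{iH_0s}$ does not enlarge the support of a bond term. Only connected clusters of at most $p+1$ bonds contribute to the commutators in Proposition~\ref{prop:comm}, and $\Gamma=\Oh_p(n)$. One FF step therefore has depth $\Oh_p(1)$ and error $\Oh_p(n(\alpha t)^{p+1})$. The full evolution has depth
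\begin{equation}\label{eq:depth}
\Oh_p\Bigl(1+\alpha T\,(n\alpha T/\epsilon)^{1/p}\Bigr)\qquad\text{for every field }h .
\end{equation}

The interactions act on the time scale $T\sim1/\alpha$. If $h$, $n$, $\epsilon$ and $\alpha T$ are held fixed, the depth~\eqref{eq:depth} stays bounded as $\alpha\to0$. By comparison, a local error $\alpha^2t^3$~\cite{PKB} leads to a depth proportional to $\alpha^{-1/2}$, and the depth bound of Ref.~\cite{POLY} grows at least as $\alpha^{-1}$. Sharma and Tran~\cite{Sharma} obtain a scaling like~\eqref{eq:depth} for single-site $H_0$ by exponentiating the Pauli strings of the Magnus expansion. Here only the field and the two nearest-neighbor interactions are exponentiated.

\subsection{Molecular Hamiltonians}

In the double-factorized form used in Ref.~\cite{PKB}, $H_0$ is the one-body operator and the $H_k$ are the two-body fragments. The eigenvalues $\varepsilon_1,\dots,\varepsilon_n$ of the one-body matrix on $n$ spin orbitals are already needed to compile $e^{-iH_0t}$. In its eigenbasis each fragment moves at most two electrons, so one may take
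\begin{equation}
\F=\{\varepsilon_i+\varepsilon_j-\varepsilon_{i'}-\varepsilon_{j'}\},\qquad M\le n^4 .
\end{equation}
Theorem~\ref{thm:FF} then gives the error $\Oh_p((\mu t)^{p+1})$ with $\Oh_p(Ln^{4p})$ of the usual blocks of orbital rotations and diagonal phases. The length is polynomial in $n$ at each order and unaffected by deep core levels. It is, however, far too large to be competitive at the norm ratios $0.2$--$0.5$ reported in Ref.~\cite{PKB}. For molecules the gain is asymptotic in $\alpha$.

\section{Conclusions and Outlook}\label{sec:conclusions}

Products of the exponentials of the individual Hamiltonian terms can reach any order in the perturbation, with a step size set by the perturbation alone, provided the transition frequencies are known. If only their range is known, Table~\ref{tab:cost} gives the optimal cost for both gate sets, with and without randomness. In particular, the optimal power for random joint gates is $\alpha^4$.

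Two questions remain. The constants obtained here are large and have not been optimized, so short formulas of second or third order in $\alpha$ for $\F=\{0,\pm\omega\}$ would be of practical interest. The optimal dependence on $M$ is also open. The hard instances of Appendix~\ref{app:lower} have $\Oh(N)$ known, equally spaced frequencies. Linear growth in $M$ is therefore unavoidable, whereas Theorem~\ref{thm:FF} uses $M^p$.

\appendix

\section{Proof of Lemma~\ref{lem:quad}}\label{app:quad}

The error is removed degree by degree with group commutators, a standard tool~\cite{ChildsWiebe}. Their number is limited by Carathéodory's theorem, much as in cubature on Wiener space~\cite{Lyons}. The uniform constants come from a norm adapted to the functions $\phi_\nu$.

Two facts on free Lie algebras are used~\cite{Reutenauer}. First, the logarithm of a product of formal time-ordered exponentials is a Lie series. Second, the linear map $v_1\cdots v_q\mapsto[v_1,[v_2,\dots[v_{q-1},v_q]\dots]]$ multiplies each homogeneous Lie polynomial of degree $q$ by $q$ (Dynkin--Specht--Wever).

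\medskip
\noindent\textit{Step 1: The norm.}
The vectors $\phi(s)=(\phi_1(s),\dots,\phi_M(s))$ span $\mathbb R^M$. The convex hull of the tensor products $\pm\phi(s_1)\cdots\phi(s_q)$ is therefore the closed unit ball of a norm $|\cdot|$ on $(\mathbb R^M)^{\otimes q}$, and $|EE'|\le|E||E'|$. For a formal series $E=\sum_qE_q$, set $|E|_\rho=\sum_q\rho^q|E_q|$. This norm is submultiplicative too.

Substituting $B_\nu$ for the $\nu$th basis vector defines a homomorphism $\pi$ with
\[
\pi(\phi(s))=B(s),\qquad\|\pi(E)\|\le|E|_\beta .
\]
The series $D=\mathcal T\exp\int_0^1\phi(s)\,ds$ satisfies $|D-1|_\rho\le e^\rho-1$, and $\pi(D)$ is the operator to be approximated.

\medskip
\noindent\textit{Step 2: Cancellation of one degree.}
Let $\rho_0=1/2$ and $\rho_q=2^{-q-4}\rho_{q-1}$. Products $\Pi_q$ of factors $e^{b\phi(s)}$ are constructed so that $D_q=\Pi_q^{-1}D$ satisfies
\begin{equation}\label{eq:induction}
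D_q-1\ \text{has no terms of degree}\le q,\qquad |D_q-1|_{\rho_q}\le1 .
\end{equation}
For $q=0$, take $\Pi_0=1$. Given $\Pi_{q-1}$, let $E$ be the part of degree $q$ of $D_{q-1}$. It is also the part of degree $q$ of $\log D_{q-1}$, and hence a Lie polynomial. Moreover, $|E|\le\rho_{q-1}^{-q}$.

If $E\neq0$, the point $E/|E|$ lies on a face of the unit ball of dimension below $M^q$. By Carathéodory's theorem,
\[
E=\sum_jw_j\,\phi(s_{j1})\cdots\phi(s_{jq}),\qquad\sum_j|w_j|=|E|,
\]
with at most $M^q$ nonzero terms. If $E=0$, the sum is empty. By the Dynkin--Specht--Wever theorem,
\[
E=\sum_j\frac{w_j}{q}\,[\phi(s_{j1}),[\dots,\phi(s_{jq})]].
\]

Put $c_j=|w_j/q|^{1/q}$, so that $\sum_jc_j^q\le\rho_{q-1}^{-q}$. Let $K_j$ be the right-nested group commutator of $e^{\operatorname{sgn}(w_j)c_j\phi(s_{j1})},e^{c_j\phi(s_{j2})},\dots,e^{c_j\phi(s_{jq})}$. It has $3\cdot2^{q-1}-2<2^{q+1}$ factors. The identity $ghg^{-1}h^{-1}-1=[g-1,h-1]\,g^{-1}h^{-1}$ shows that
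\[
K_j=1+\frac{w_j}{q}\,[\phi(s_{j1}),[\dots,\phi(s_{jq})]]+\text{terms of higher degree}.
\]
Thus $\Pi_q=\Pi_{q-1}\prod_jK_j$ has the first property in~\eqref{eq:induction}.

\medskip
\noindent\textit{Step 3: Control of the norm.}
At the radius $r_j=(2^{q+1}c_j)^{-1}\ge\rho_q$, one has $|K_j^{-1}-1|_{r_j}\le e-1<2$. This series has no terms of degree below $q$, so
\[
\sum_j|K_j^{-1}-1|_{\rho_q}\le2\sum_j(2^{q+1}c_j\rho_q)^q\le2\cdot8^{-q}\le\tfrac14 .
\]
In addition, $|D_{q-1}-1|_{\rho_q}\le\rho_q/\rho_{q-1}\le1/32$. Hence $|D_q-1|_{\rho_q}\le\frac{33}{32}e^{1/4}-1<1$, which completes the induction.

\medskip
\noindent\textit{Step 4: Conclusion.}
The product $\Pi_p$ has at most $\sum_{q=1}^p2^{q+1}M^q\le2^{p+2}M^p$ factors. Its weights are the numbers $\pm c_j$, and they satisfy
\[
\sum|b|^{p+1}\le\sum_{q=1}^p2^{q+1}\rho_{q-1}^{-(p+1)}.
\]
If $\beta\le\rho_p$, the unitarity of $\pi(\Pi_p)$ and~\eqref{eq:induction} give
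\[
\|\pi(D)-\pi(\Pi_p)\|\le|D_p-1|_\beta\le(\beta/\rho_p)^{p+1}.
\]
If $\beta>\rho_p$, the error is at most $2\le2(\beta/\rho_p)^{p+1}$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

A short formula probes the perturbation at few times, so it cannot distinguish Hamiltonians that agree at those times. This is Bakhvalov's method for quadrature~\cite{Novak}, combined here with a clock Hamiltonian~\cite{Howland}. For joint gates the hidden quantity is an enclosed area, as in the bound of Clark and Cameron for stochastic equations~\cite{Clark}.

Time is rescaled so that $T=2\pi$, and $N$ is rounded up to an integer. Set $K=10N$ and $\kappa=12K$. For $c$ small enough, $14K\le\Delta$. All implied constants in Steps 1--6 are absolute. For $2\times2$ unitaries let
\[
d(u,v)=\bigl(1-\tfrac14|\operatorname{tr}u^\dagger v|^2\bigr)^{1/2}.
\]
This is the trace distance between the states obtained by applying $u$ and $v$ to half of a Bell pair. It obeys the triangle inequality, and $d(u,v)\le\|u-v\|$.

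\medskip
\noindent\textit{Step 1: The Hamiltonians.}
On $L^2(\mathbb R/2\pi\mathbb Z)\otimes\mathbb C^2$, let $H_0=-i\partial_x$. Finite dimension is restored in Step~6. A \emph{profile} is a real trigonometric polynomial $f$ of degree below $2K$ with $1\le f\le9$. Define
\begin{align*}
\text{for separate gates:}&\quad\alpha H_1=\gamma f(x)Z,\\
\text{for joint gates:}&\quad\alpha H_1=\gamma\,(f(x)\cos\kappa x)'X,\qquad\alpha H_2=\gamma\,(f(x)\sin\kappa x)'Y,
\end{align*}
with $\gamma>0$ and all other terms zero. The frequencies are integers of modulus at most $14K$. The strengths are at most $9\gamma$ and, by Bernstein's inequality, $252K\gamma$.

Conjugation by $e^{iH_0s}$ replaces $x$ by $x+s$, and $e^{-2\pi iH_0}=1$. Hence $U(T)$ is multiplication by the matrix
\[
U_f(x)=\mathcal T\exp\Bigl(-i\alpha\int_x^{x+2\pi}V(y)\,dy\Bigr).
\]
Any formula can likewise be written as $\tilde U_f(x)\,e^{-i\tau H_0}$. A gate $e^{-i(aH_0+\alpha bH_k)}$ contributes to $\tilde U_f(x)$ the exponential of a multiple of a value of $H_k$ if $a=0$, and of an integral of $H_k$ otherwise. In the joint case $H_k$ is a derivative, so the integral is determined by its endpoints.

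Consequently, if the length is at most $2N$, then for each $x$ the matrix $\tilde U_f(x)$ depends only on the values of $f$ and $f'$ at no more than $4N$ points. These points do not depend on $f$.

\medskip
\noindent\textit{Step 2: An undetected change of profile.}
For any set of at most $4N+1\le K/2$ points, there is a trigonometric polynomial $w$ of degree below $K$ with
\begin{equation}\label{eq:w}
0\le w\le1,\qquad\int_0^{2\pi}w\ge\pi,\qquad w=w'=0\ \text{at these points}.
\end{equation}
Indeed, the functions in the span of $1,e^{ix},\dots,e^{i(K-1)x}$ that vanish at the points form a space of dimension at least $K/2$. Take an orthonormal basis $g_i$ of it with respect to $dx/2\pi$, and put $w=K^{-1}\sum_i|g_i|^2$. The bound $w\le1$ holds because the same sum over an orthonormal basis of the whole span equals~$1$.

\medskip
\noindent\textit{Step 3: Effect on the exact evolution.}
Let $\eta_0=(\pi\sqrt{3K})^{-1}\le\eta\le1$. Put $\theta=\eta\gamma$ in the separate case and $\theta=\eta\gamma^2\kappa$ in the joint case. The claim is that there is an absolute $\theta_0\in(0,1)$ such that
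\begin{equation}\label{eq:separation}
d\bigl(U_f(x),U_{f+\eta w}(x)\bigr)\ge\theta
\end{equation}
whenever $\theta\le\theta_0$, $w$ is as in~\eqref{eq:w} with $w(x)=0$, and both $f$ and $f+\eta w$ are profiles.

In the separate case, $U_f=\exp(-i\gamma Z\int f)$. The distance is $|\sin(\theta\int w)|$, and the claim follows.

In the joint case, $\eta\kappa\ge1$ and $\eta^2\kappa\ge4/\pi^2$. Thus $\gamma^2\le\theta$ and $\gamma^4\kappa\le3\theta^2$. The generator of $U_f$ is $G'$, where
\[
G(y)=-i\gamma f(y)\,(X\cos\kappa y+Y\sin\kappa y),\qquad\|G\|=\Oh(\gamma),\qquad\|G'\|=\Oh(\gamma\kappa).
\]
Factoring $e^{G}$ out of the solution turns the generator into
\[
\sum_{j\ge1}\frac{j}{(j+1)!}(-\operatorname{ad}_G)^jG'
=i\gamma^2\kappa f^2Z+\frac{4i}{3}\gamma^3\kappa f^3\,(Y\cos\kappa y-X\sin\kappa y)+\Oh(\gamma^4\kappa).
\]
The function $f^3e^{i\kappa y}$ has the periodic primitive $e^{i\kappa y}\sum_{j\ge0}(-1)^j(f^3)^{(j)}/(i\kappa)^{j+1}$. This is $\Oh(1/\kappa)$, because Bernstein's inequality gives $|(f^3)^{(j)}|\le9^3(\kappa/2)^j$. The cubic term therefore has a periodic anti-Hermitian primitive $G_3=\Oh(\gamma^3)$. Factoring out $e^{G_3}$ removes that term and adds $\Oh(\gamma^5\kappa)$ to the generator. By Duhamel's formula,
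\[
U_f(x)=e^{G(x)}\exp\Bigl(i\gamma^2\kappa Z\int_0^{2\pi}f^2\Bigr)e^{-G(x)}+\Oh(\gamma^3+\gamma^4\kappa).
\]
The remainder is $\Oh(\theta^{3/2})$, and $G(x)$ is the same for both profiles. The two angles differ by $\theta\int w\,(2f+\eta w)\in[2\pi\theta,36\pi\theta]$. For small $\theta$ the distance is thus at least $4\theta-\Oh(\theta^{3/2})$, which proves Eq.~\eqref{eq:separation}.

For part (a), $\gamma$ is taken as large as the strength bounds of Step~1 and the condition $\theta\le\theta_0$ allow. Then
\begin{equation}\label{eq:theta}
\theta=\Omega(\min\{1,\eta\mu\})\ \ \text{(separate)},\qquad\theta=\Omega(\min\{1,\eta\mu^2/N\})\ \ \text{(joint)}.
\end{equation}

\medskip
\noindent\textit{Step 4: Deterministic formulas.}
Take $\eta=1$. Let $w$ vanish at $0$ and at the points that determine $\tilde U_f(\tau)$. The profiles $1$ and $1+w$ give the same $\tilde U_f(\tau)$. By Eq.~\eqref{eq:separation}, one of them has $d(\tilde U_f(\tau),U_f(0))\ge\theta/2$.

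As input, take a clock wave packet at $x=0$, with the qubit as half of a Bell pair. Trace out the clock, and let the width of the packet tend to zero. By continuity in $x$, the channel error is at least $\theta/2$. Equation~\eqref{eq:theta} gives both deterministic entries.

\medskip
\noindent\textit{Step 5: Random formulas.}
Take $\eta=\eta_0$. Let $F_K(y)=\sum_{|j|<K}(1-|j|/K)e^{ijy}\ge0$ be the Fejér kernel, and set
\[
y_l=\frac{2\pi l}{3K},\qquad\varphi_l(y)=\frac{(2F_{2K}-F_K)(y-y_l)}{3K},\qquad l=1,\dots,3K .
\]
The Fourier coefficients of $2F_{2K}-F_K$ equal $1$ up to degree $K$. Averaging over the $y_l$ is exact below degree $3K$. Hence $\sum_l|\varphi_l|\le3$, and $w=\sum_lw(y_l)\varphi_l$ for every $w$ of degree below $K$.

Draw the profile $f=5+\sum_l\xi_l\varphi_l$, where $\xi\in[-1,1]^{3K}$ has the density $P(\xi)=\prod_l\cos^2(\pi\xi_l/2)$. Adding $\eta w$ to $f$ corresponds to translating $\xi$ by $v=(\eta w(y_l))_l$, and $\|v\|_2\le1/\pi$. The derivative of $\sqrt P$ along $v$ has $L^2$ norm $\pi\|v\|_2/2\le1/2$. By the Cauchy--Schwarz inequality, $P$ and its translate are within $1/2$ in total variation.

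Fix $x$ and a realization of length at most $2N$. Let $w$ vanish at $x$ and at the points that determine $\tilde U_f(x)$. Let $\mathcal G$ be the set of $\xi$ in the cube with $d(\tilde U_f(x),U_f(x))<\theta/2$. By Eq.~\eqref{eq:separation}, $\mathcal G$ and $\mathcal G+v$ are disjoint. Thus $2\Pr(\mathcal G)-1/2\le1$, that is, $\Pr(\mathcal G)\le3/4$.

Now let $\psi$ be the constant clock state times a Bell pair. By the Cauchy--Schwarz inequality, the infidelity of a realization satisfies
\[
Q\equiv1-|\langle U\psi|\tilde U\psi\rangle|^2\ge\int_0^{2\pi}\frac{dx}{2\pi}\,d\bigl(\tilde U_f(x),U_f(x)\bigr)^2 .
\]
So $\min\{1,Q/\theta^2\}$ is at least a quarter of the fraction of $x$ with $d\ge\theta/2$. By Markov's inequality, the length is at most $2N$ with probability at least $1/2$. Averaging over $\xi$ and the formula gives
\begin{equation}\label{eq:average}
\E\min\{1,Q/\theta^2\}\ge\tfrac1{32}.
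\end{equation}
For each $\xi$, the channel error is at least the mean of $Q$, as is seen by measuring the projector onto $U\psi$. It is therefore at least $\theta^2/32$ for some $\xi$. Since $\eta_0^2=\Omega(1/N)$, Eq.~\eqref{eq:theta} gives both random entries.

\medskip
\noindent\textit{Step 6: Finite dimension.}
Compress all operators to clock momenta of modulus at most $J$. This increases neither the strength nor the set of frequencies. The projector commutes with $H_0$, and the compressed $H_k$ are uniformly bounded and converge strongly as $J\to\infty$. By the Dyson series, every gate and $U(T)$ converge strongly too. By dominated convergence, the bounds of Steps~4 and~5 hold up to a factor of $2$ for large $J$. This proves (a).

\medskip
\noindent\textit{Step 7: A fixed Hamiltonian.}
For (b), choose $N$ such that the length is at most $2N$ with probability at least $1/2$, and put $\gamma=\alpha$. Then $H_1$ and $H_2$ do not depend on $\alpha$, $\theta=\eta_0\kappa\alpha^2$, and Eq.~\eqref{eq:average} holds for all small $\alpha$.

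For each $\xi$ and each realization, $Q$ is real analytic in $\alpha$. Hence $Q/\theta^2$ has a limit $Q_0\in[0,\infty]$ as $\alpha\to0$. By bounded convergence, there is a $\xi$ for which the mean of $\min\{1,Q_0\}$ over the formula is at least $1/32$.

Through second order in $\alpha$, the vectors $U\psi$ and $\tilde U\psi$ involve only momenta up to $28K$. Compression with $J=28K$ therefore changes them, and hence $\sqrt Q$, by $\Oh(\alpha^3)$ for each realization. This leaves $Q_0$ unchanged. By Fatou's lemma, the channel error for these fixed matrices is at least $(\frac1{32}-o(1))\theta^2=\Omega(\alpha^4)$. \hfill$\square$

\section{Approximately known frequencies}\label{app:approx}

Let $\mu t\le1/2$, and suppose only that each frequency lies within $1/t$ of a known set $\F=-\F$ of $M$ points. Then the bound~\eqref{eq:FF} is attained with length $\Oh_p\bigl(L[M\log(M/\mu t)]^p\bigr)$, with coefficients that now also depend on $\mu$.

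To see this, write $B(s)=tA(ts)=\sum_\nu B_\nu e^{i\nu s}$. The integer translates of $\chi(y)=\max\{0,1-|y|\}$ sum to one, so
\[
B(s)=\sum_{j\in\mathbb Z}e^{ijs}E_j(s),\qquad E_j(s)=\sum_\nu\chi(\nu-j)B_\nu e^{i(\nu-j)s}.
\]
Only integers at distance below $2$ from $t\F$ contribute, and there are at most $4M$ of them. Since $\chi$ is the Fourier transform of a probability density, $\|E_j(s)\|\le\mu t$ for all real $s$. The frequencies of $E_j$ lie in $[-1,1]$, so all its derivatives obey the same bound by Bernstein's inequality.

Replace each $E_j$ by its Taylor polynomial of degree below $q$. This gives an anti-Hermitian $\tilde B$ within $4M\mu t/q!$ of $B$ on $[0,1]$, spanned by at most $4Mq$ known real functions. Lemma~\ref{lem:quad} is applied to $\tilde B$. Returning from $\tilde B$ to $B$ in the time-ordered exponential and in the product costs at most
\[
\Bigl(1+\sum_j|b_j|\Bigr)\frac{4M\mu t}{q!}=\Oh_p\Bigl(\frac{(Mq)^pM\mu t}{q!}\Bigr).
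\]
For a suitable $q=\Oh_p(\log(M/\mu t))$, this is at most $(\mu t)^{p+1}$, and $\|\tilde B\|\le2\mu t$. Steps~2 and~3 of the proof of Theorem~\ref{thm:FF} are unchanged.

\end{document}
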